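# A short proof of the computational lower bound for sparse principal component estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Berthet and Samworth proved that, if planted cliques are hard to find, no polynomial-time estimator of a sparse principal component attains the minimax rate. We give a short proof of their theorem, under the same assumption and over the whole parameter range. It consists of one concentration lemma and a three-step reduction. The reduction is exact, so no total variation approximation is needed, and it never estimates the support of the eigenvector. The proof also shows that the worst-case risk of every polynomial-time estimator tends to its largest possible value, 1.

## 1. The theorem

Let $B_0(\ell)$ be the set of unit vectors in $\mathbb R^p$ with at most $\ell$ nonzero entries. For a symmetric matrix $F$, put
$$\|F\|_{(\ell)}=\max_{u\in B_0(\ell)}|u^\top Fu|.$$
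Let $X_1,\dots,X_n$ be independent samples from a mean-zero law $P$ on $\mathbb R^p$ with covariance $\Sigma$, and let $\hat\Sigma=n^{-1}\sum_iX_iX_i^\top$. The law $P$ satisfies the *restricted covariance concentration* condition $\mathrm{RCC}_p(n,\ell,C)$ if, for all $\delta\in(0,1)$,
$$
\mathbb P\big(\|\hat\Sigma-\Sigma\|_{(\ell)}\ge Cr\big)\le\delta,
\qquad
r=\max\Big\{\sqrt{\tfrac{\ell\log(p/\delta)}n},\ \tfrac{\ell\log(p/\delta)}n\Big\}. \tag{1}
$$
The class $\mathcal P_p(n,k,\theta)$ consists of the laws in $\mathrm{RCC}_p(n,2,1)\cap\mathrm{RCC}_p(n,2k,1)$ whose covariance has eigengap $\lambda_1-\lambda_2\ge\theta>0$ and leading eigenvector $v_1(P)\in B_0(k)$. The worst-case risk of a unit-vector estimator $\hat v$ is
$$
\mathcal R_n(\hat v)=\sup_{P\in\mathcal P_p(n,k,\theta)}\mathbb E_P\,L(\hat v,v_1(P)),
\qquad L(u,v)=\sqrt{1-\langle u,v\rangle^2}.
$$

Following [9], a sequence of estimators is *randomised polynomial time* if, for each fixed number of significant bits, a randomised polynomial-time algorithm computes it to that precision on inputs of that precision. We use only one consequence: for each fixed $\eta>0$, on data with entries $\pm1/8$, we can compute in randomised polynomial time a rational vector within Euclidean distance $\eta$ of $\hat v$.

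The random graph $\mathcal G_{m,\kappa}$ has $m$ vertices. A uniformly random set of $\kappa$ vertices is made a clique, and every other pair is joined independently with probability $1/2$. The hardness assumption of [9] is the following.

> **(A1)($\tau$).** If $0<\beta<1/2-\tau$ and $\kappa_m\le m^\beta$, then no randomised polynomial-time algorithm finds the planted clique of $\mathcal G_{m,\kappa_m}$ with probability tending to 1 as $m\to\infty$.

Here $m$ may tend to infinity along a subsequence. The assumption is used in the same way in [9], where the contradiction is also obtained along an infinite set of sizes.

**Theorem 1** (Wang, Berthet and Samworth [9, Theorem 6]). *Fix $\tau\in[0,1/6)$, assume (A1)($\tau$), and let $0<\alpha<\frac{1-6\tau}{1-2\tau}$. Let $p,k,\theta$ depend on $n$. Suppose that $k=O(p^{1/2-\tau-\gamma})$ for some $\gamma\in(0,1/2-\tau)$, and that*
$$
n=o(p\log p),\qquad \theta\le\frac{k^2}{1000p},\qquad \frac{k^{1+\alpha}\log p}{n\theta^2}\to0 .
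$$
*Then every sequence of randomised polynomial-time estimators satisfies*
$$
\sqrt{\frac{n\theta^2}{k^{1+\alpha}\log p}}\;\mathcal R_n(\hat v^{(n)})\to\infty .
$$

We prove a stronger statement.

**Theorem 2.** *Fix $\tau\in[0,1/2)$ and $\varepsilon>0$, and assume (A1)($\tau$). Let $p,k,\theta$ depend on $n$, and put $N=n+p$. Suppose that $k/\log^2N\to\infty$ and that, for all large $n$,*
$$
k\le pN^{-1/2-\tau-\varepsilon},\qquad \theta\le\frac{k^2}{512p}.
$$
*Then every sequence of randomised polynomial-time estimators satisfies $\mathcal R_n(\hat v^{(n)})\to1$.*

*Proof of Theorem 1 from Theorem 2.* Since $n=o(p\log p)$, we have $p\to\infty$ and eventually $N\le p\log p$. Take $\varepsilon=\gamma/2$. For large $n$,
$$
pN^{-1/2-\tau-\varepsilon}\ge\frac{p^{1/2-\tau-\gamma/2}}{\log p}\ge k
\qquad\text{and}\qquad
k\log p\le n\theta^2\le\frac{k^4\log p}{p}.
$$
The second chain gives $k^3\ge p$, so $k/\log^2N\to\infty$. Theorem 2 now gives $\mathcal R_n\to1$, and the factor multiplying $\mathcal R_n$ tends to infinity by hypothesis. ∎

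## 2. Previous proofs and what is new

Berthet and Rigollet [3] reduced planted clique detection to sparse principal component detection. Their samples are the randomly signed rows of an off-diagonal block of the adjacency matrix. Wang, Berthet and Samworth [9] adapted this transformation to estimation and to the search assumption (A1). We use the same transformation.

Gao, Ma and Zhou [7], Brennan, Bresler and Huleihel [6], and Brennan and Bresler [5] later proved lower bounds for the Gaussian spiked covariance model, which we do not treat. They start from planted clique detection, which is linked to search in [1, 8]. Their reductions need additional machinery to turn a graph into approximately Gaussian data. To my knowledge, the original proof has remained the simplest proof of Theorem 1.

That proof has three technical components. We replace each of them.

1. **Concentration.** In [9], a dedicated result (Lemma 6 of the supplement) establishes RCC, with constant 750, for the "graph vector distribution" of the rows. We observe that the structure of this distribution is irrelevant. *Every* centred contamination of the uniform law on the cube at rate at most $1/\ell$ satisfies RCC, with constant 33. An entrywise bound suffices to control the contamination.

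2. **Independence.** In [9], the rows are dependent. The graph is therefore subsampled, and the rows are compared in total variation with independent ones, using a theorem of Diaconis and Freedman and Lemma 9 of the supplement. We put each vertex in the clique independently, which makes the rows exactly i.i.d. given the clique columns. The clique size is fixed at the end by averaging.

3. **Recovery.** In [9], the estimate is rounded to its $k$ largest coordinates. The number of wrong coordinates is bounded (Lemma 7 of the supplement), and these errors are carried through a degree count. We take the inner product of the estimate with rows it has not seen. This identifies the clique vertices among those rows without error. A bad estimate produces no false positives, so we can pool many estimates, and this gives the limit 1 in Theorem 2.

The contribution is the resulting proof, in particular the contamination argument, together with the stronger conclusion. Several of its devices are standard. Sample splitting is used in [7] to turn an estimator into a test. Cliques of binomial size are a familiar variant of the model (see [8]). Completing a clique through common neighbours is a classical step (see [2]).

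Apart from the inequalities of Chebyshev and Hoeffding, the only result we quote is Bernstein's inequality [4, Theorem 2.10, with $v=4n\sigma^2$ and $c=2$]. It says that if $Z_1,\dots,Z_n$ are independent copies of $Z$, and $\mathbb E|Z|^j\le\sigma^2\,2^{j-1}j!$ for every integer $j\ge2$, then for all $t>0$,
$$
\mathbb P\bigg(\Big|\frac1n\sum_iZ_i-\mathbb EZ\Big|\ge\sqrt{\frac{8\sigma^2t}n}+\frac{2t}n\bigg)\le2e^{-t}. \tag{2}
$$

## 3. Rare contamination preserves concentration

**Lemma 3.** *Let $p\ge9$, $1\le\ell\le p$ and $0<q\le1/\ell$. Let $Q$ be any mean-zero law on $\{\pm1\}^p$. Then, for every $n$,*
$$P=(1-q)\,\mathrm{Unif}\{\pm1\}^p+qQ\ \in\ \mathrm{RCC}_p(n,\ell,33).$$

*Proof.* Fix $\delta\in(0,1)$, put $z=\log(p/\delta)$, and let $r$ be as in (1). Take i.i.d. pairs $(X_i,R_i)$ with $X_i\sim P$, $R_i$ uniform on $\{\pm1\}^p$, and $\mathbb P(X_i\ne R_i)\le q$. Then $\hat\Sigma-\Sigma=(D-\mathbb ED)+F$, where
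$$
D=\frac1n\sum_i\big(X_iX_i^\top-R_iR_i^\top\big),\qquad F=\frac1n\sum_iR_iR_i^\top-I .
$$

*The contamination.* Each entry of $X_iX_i^\top-R_iR_i^\top$ has absolute value at most 2 and is nonzero with probability at most $q$. Apply (2) to all $p^2$ entries, with $\sigma^2=q$ and $t=3z$. Since $\|u\|_1^2\le\ell$ for $u\in B_0(\ell)$, we get
$$
\|D-\mathbb ED\|_{(\ell)}\le\ell\Big(\sqrt{\frac{24qz}n}+\frac{6z}n\Big)\le(\sqrt{24q\ell}+6)\,r<11r,
$$
except with probability at most $2p^2(\delta/p)^3\le\delta/2$.

*The uniform part.* This is the usual net argument. For each set $J$ of $\ell$ coordinates, choose a maximal $\frac14$-separated subset of the unit sphere of $\mathbb R^J$. By comparing volumes, it has at most $9^\ell$ points. The union $\mathcal N$ of these sets thus has at most $(9p)^\ell\le p^{2\ell}$ points. Every $u\in B_0(\ell)$ is within $\frac14$ of some $u'\in\mathcal N$ in the same $\mathbb R^J$, and
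$$|u^\top Fu-u'^\top Fu'|=|(u-u')^\top F(u+u')|\le\tfrac12\|F\|_{(\ell)}.$$
Hence $\|F\|_{(\ell)}\le2\max_{u\in\mathcal N}|u^\top Fu|$.

For a unit vector $u$, expanding the power and comparing term by term with a standard Gaussian vector gives
$$\mathbb E\langle u,R_i\rangle^{2j}\le1\cdot3\cdots(2j-1)\le2^{j-1}j!.$$
Apply (2) to $Z_i=\langle u,R_i\rangle^2$ for all $u\in\mathcal N$, with $\sigma^2=1$ and $t=3\ell z$. We get $\|F\|_{(\ell)}\le2(\sqrt{24}+6)r<22r$, except with probability at most $2p^{2\ell}(\delta/p)^{3\ell}\le\delta/2$.

Adding the two bounds proves the lemma. ∎

## 4. Proof of Theorem 2

Suppose the conclusion fails. Then there is $\eta\in(0,1/3)$ such that $\mathcal R_n\le1-3\eta$ for infinitely many $n$. From now on, $n$ is large and tends to infinity through these values.

Since $|\langle u,v\rangle|\ge1-L(u,v)$ for unit vectors, every $P\in\mathcal P_p(n,k,\theta)$ satisfies $\mathbb E_P|\langle\hat v,v_1(P)\rangle|\ge3\eta$. This overlap is at most 1, so it is at least $2\eta$ with probability at least $\eta$.

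Let $\mathcal E$ be an algorithm that computes $\hat v$ to within distance $\eta$. Given $n$ samples from any $P\in\mathcal P_p(n,k,\theta)$ supported on $\{\pm1/8\}^p$, it returns a vector $w$ with
$$
\|w\|_2\le2,\qquad \mathbb P\big(|\langle w,v_1(P)\rangle|\ge\eta\big)\ge\eta. \tag{3}
$$
We stop $\mathcal E$ at its polynomial time bound, so that it can be run on a matrix of any shape.

### The algorithm

The input is a graph on $m=3M$ vertices. Split the vertices into three fixed sets $U,V,W$ of size $M$. Put $A_{xy}=1$ if $x$ and $y$ are equal or adjacent, and $A_{xy}=-1$ otherwise. Let $h=\lceil\log m\rceil$.

1. **Estimate.** Form $Y$ from the $U\times V$ block of $A/8$ by multiplying each row by an independent uniform sign. Run $\mathcal E$, with fresh random bits, on every submatrix of $Y$ formed by consecutive rows and an initial segment of columns. Keep the outputs that are vectors of the right dimension and of norm at most 2. Pad them with zeros to obtain a list $\Lambda\subset\mathbb R^V$.
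2. **Test.** Mark a vertex $x\in W$ if $\big|\sum_{j\in V}A_{xj}w_j\big|\ge h$ for some $w\in\Lambda$.
3. **Complete.** Output all vertices $x$ such that $A_{xy}=1$ for every marked $y$.

There are at most $M^3$ runs of $\mathcal E$, so the algorithm takes polynomial time. Because it tries all shapes, it needs no input other than the graph.

### The analysis

Put
$$
b=\lceil\log N\rceil,\qquad M=bN,\qquad q=\frac k{2p},\qquad \beta=\frac12-\tau-\frac\varepsilon2 .
$$
Then $m=N^{1+o(1)}$, and the hypotheses give $k/h^2\to\infty$, $k^2\le p$ and $\beta>0$.

Put each vertex in a set $K$ independently with probability $q$. Make $K$ a clique, and join all other pairs independently with probability $1/2$. We show that the algorithm outputs $K$ with probability $1-o(1)$.

Let $V_0$ consist of the first $p$ vertices of $V$, and put $S=K\cap V_0$ and $T=K\cap W$. The sizes of $S$, $T$ and $K$ are binomial, with means $k/2$, $qM\ge k/2$ and $qm$. By Chebyshev's inequality, with probability $1-O(1/k)$,
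$$
k/3\le|S|\le k,\qquad |T|\ge k/3,\qquad |K|\le2qm\le mN^{-1/2-\tau-\varepsilon}\le m^\beta. \tag{4}
$$

**Step 1 produces a correlated vector.** Condition on $S$ alone, where $s=|S|\in[k/3,k]$. The rows of $8Y$, restricted to $V_0$, are then i.i.d. With probability $1-q$, the vertex indexing a row lies outside $K$, and the row is uniform on $\{\pm1\}^p$. Otherwise the row is uniform among the sign vectors that are constant on $S$.

Since $2kq=k^2/p\le1$, Lemma 3 applies to this law with $\ell=2$ and with $\ell=2k$. The covariance of the law is
$$I+q\big(\mathbf 1_S\mathbf 1_S^\top-\operatorname{diag}(\mathbf 1_S)\big).$$
It has eigenvalue $1+q(s-1)$ with eigenvector $\mathbf 1_S/\sqrt s\in B_0(k)$, and its other eigenvalues are $1$ and $1-q$.

Dividing the rows by 8 divides both the RCC constant and the eigengap by 64. We have
$$\frac{33}{64}\le1,\qquad \frac{q(s-1)}{64}\ge\frac{qk}{256}=\frac{k^2}{512p}\ge\theta .$$
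So the rows of $Y$, restricted to $V_0$, are i.i.d. from a law in $\mathcal P_p(n,k,\theta)$ with $v_1=\mathbf 1_S/\sqrt s$.

These rows contain $b$ disjoint blocks of $n$ consecutive rows, and the runs of $\mathcal E$ on those blocks are independent. By (3), with probability at least $1-(1-\eta)^b\to1$, the list contains a vector $w^*$ supported in $V_0$ such that
$$
\Big|\sum_{j\in K\cap V}w^*_j\Big|=|\langle w^*,\mathbf 1_S\rangle|\ge\eta\sqrt{k/3}\ge2h. \tag{5}
$$

**Step 2 marks exactly $T$.** Condition on $K$ and $\Lambda$. Step 1 did not read the $W\times V$ block of $A$, so the entries of that block outside $K\times K$ are still independent uniform signs. Thus, for $x\in W$ and $w\in\Lambda$,
$$
\sum_{j\in V}A_{xj}w_j=\mathbf 1_{\{x\in K\}}\sum_{j\in K\cap V}w_j+Z_{x,w},
$$
where $Z_{x,w}$ is a weighted sum of independent uniform signs whose squared weights sum to at most 4.

Hoeffding's inequality gives $\mathbb P(|Z_{x,w}|\ge h)\le2e^{-h^2/8}$. Hence $|Z_{x,w}|<h$ for all $x$ and $w$, except with probability at most $2M^4e^{-h^2/8}\to0$. On this event no vertex outside $K$ is marked. If (5) also holds, then $w^*$ marks every vertex of $T$.

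**Step 3 outputs $K$.** Given $K$, each vertex outside $K$ is adjacent to all of $T$ with probability $2^{-|T|}$. When (4) holds, the probability that such a vertex exists is therefore at most $m2^{-k/3}\to0$. If there is none and the marked set is $T$, the output is $K$.

**Fixing the clique size.** By a union bound, with probability $1-o(1)$ the algorithm outputs $K$ and $1\le|K|\le m^\beta$. Averaging over $|K|$, there is an integer $\kappa\in[1,m^\beta]$ with
$$\mathbb P\big(\text{the output is }K\ \big|\ |K|=\kappa\big)\ge1-o(1).$$
Conditionally on $|K|=\kappa$, the graph has exactly the law $\mathcal G_{m,\kappa}$. Since $m\to\infty$, we may pass to a subsequence on which the values of $m$ are distinct. This contradicts (A1)($\tau$) and proves Theorem 2. ∎

## References

[1] N. Alon, A. Andoni, T. Kaufman, K. Matulef, R. Rubinfeld and N. Xie. Testing $k$-wise and almost $k$-wise independence. *STOC*, 2007.

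[2] N. Alon, M. Krivelevich and B. Sudakov. Finding a large hidden clique in a random graph. *Random Structures & Algorithms* 13 (1998), 457–466.

[3] Q. Berthet and P. Rigollet. Complexity theoretic lower bounds for sparse principal component detection. *COLT*, 2013. See also arXiv:1304.0828.

[4] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities: A Nonasymptotic Theory of Independence.* Oxford University Press, 2013.

[5] M. Brennan and G. Bresler. Optimal average-case reductions to sparse PCA: from weak assumptions to strong hardness. *COLT*, 2019. arXiv:1902.07380.

[6] M. Brennan, G. Bresler and W. Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. *COLT*, 2018. arXiv:1806.07508.

[7] C. Gao, Z. Ma and H. H. Zhou. Sparse CCA: adaptive estimation and computational barriers. *Annals of Statistics* 45 (2017). arXiv:1409.8565.

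[8] S. Hirahara and N. Shimizu. Planted clique conjectures are equivalent. *STOC*, 2024, 358–366.

[9] T. Wang, Q. Berthet and R. J. Samworth. Statistical and computational trade-offs in estimation of sparse principal components. *Annals of Statistics* 44 (2016), 1896–1930, with supplement. arXiv:1408.5369.
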